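\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Free real line arrangements]
{Free real line arrangements with points of multiplicity at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20, Secondary 52C30, 32S22}
\keywords{line arrangement, free divisor, logarithmic vector fields,
plus-one generated curve}

\begin{abstract}
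We prove that free real line arrangements with points of multiplicity at most
six have only finitely many intersection lattices. For multiplicity at most
five we lower the bound on the number of lines from $522$ to $40$. Both results
come from an upper bound for the discriminant of the bundle of logarithmic
vector fields. It also shows that a large free real arrangement with bounded
multiplicities has quadratically many points of multiplicity at least seven.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in the projective plane. Denote by
$t_k$ the number of points lying on exactly $k\geq 2$ of the lines, and by $m$
the largest $k$ with $t_k\neq 0$. One says that $\A$ is free when its bundle
of logarithmic vector fields splits. We study the following problem: is the
number of lines of a free arrangement bounded in terms of $m$?

For $m\leq 3$ one has $d\leq 9$, by a result of Dimca and Sernesi \cite{DS}.
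For complex arrangements with $m=4$ the question is raised by Pokora in
\cite{Po}. For real arrangements, Janasz \cite{Ja} has proved that $m\leq 5$
implies $d\leq 522$. Earlier finiteness results, for pseudoline arrangements
whose characteristic polynomial has real roots, are due to Geis \cite{Ge}.

A new difficulty appears for $m=6$. The mirrors of the affine Weyl group of
type $G_2$ meet in points of multiplicity $2$, $3$ and $6$, in exactly the
proportions needed for freeness. In fact there are arbitrarily large free real
arrangements having only six points of multiplicity greater than six, see
Example \ref{examples} (iii). Our main result is that nevertheless
{\it free real arrangements with $m\leq 6$ have a bounded number of lines.}

In the second section we express the discriminant of the logarithmic bundle in
terms of the decomposition of the real projective plane defined by $\A$.

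In the third section we show that
\[
t_2+t_3\geq 7+\sum_{k\geq 4}(2k-7)t_k
\]
whenever $d\geq m+4$. Moreover, the difference of the two sides controls all
the faces which are not triangles with exactly one double vertex, see
Proposition \ref{discharge}. As in the work of Shnurnikov \cite{Sh}, the
argument rests on the edges joining two double points.

In the fourth section we show that, when this inequality is nearly an equality,
the arrangement contains pieces of the $G_2$ pattern. These pieces are
projectively rigid and force seven lines to be concurrent, see Lemma
\ref{rigid}. The idea of passing from Euler's formula to a regular grid, and
then to an algebraic constraint, goes back to Green and Tao \cite{GT}.

The last section contains the bound for the discriminant, Theorem \ref{main},
and its consequences. A free real arrangement has at most $40$ lines if
$m\leq 5$, and at most $11668$ lines if $m=6$, see Corollary \ref{freecor},
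which covers plus-one generated arrangements as well. We do not settle the
problem for $m\geq 7$, where we only obtain Corollary \ref{seven}, and our
method does not apply to non-real arrangements.

\section{The discriminant of the logarithmic bundle}

Let $f\in S=\C[x,y,z]$ be a reduced equation of $\A$, let $AR(f)\subset S^3$
be the graded module of syzygies of $f_x,f_y,f_z$, and let $E$ be the
associated rank two vector bundle on $\PP^2$. Its Chern classes are
\[
c_1(E)=1-d,\qquad c_2(E)=(d-1)^2-\tau,
\]
see \cite{DS}, where $\tau=\sum_k (k-1)^2t_k$ is the global Tjurina number.
Counting pairs of lines gives $\sum_k k(k-1)t_k=d(d-1)$. Hence the
discriminant $\Delta=c_1(E)^2-4c_2(E)$ is given by
\begin{equation}\label{disc}
\Delta=4\tau-3(d-1)^2=3(d-1)+\sum_{k\geq 2}(k-1)(k-4)t_k .
\end{equation}

The arrangement is {\it free} if $E=\OO(-d_1)\oplus\OO(-d_2)$. It is
{\it plus-one generated}, see \cite{Ab,DSt}, if there is a minimal resolution
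\[
0\to S(-d_3-1)\to S(-d_1)\oplus S(-d_2)\oplus S(-d_3)\to AR(f)\to 0
\]
with $d_1\leq d_2\leq d_3$ and $d_1+d_2=d$. In the latter case one knows that
$d_3\leq d-1$, see \cite{DSt}.

\begin{lem}\label{lower}
If $\A$ is free, then $\Delta\geq 0$. If $\A$ is plus-one generated, then
$\Delta\geq 1-2d$.
\end{lem}

\begin{proof}
In the first case $\Delta=(d_1-d_2)^2$. In the second case the resolution
gives $c_2(E)=d_1d_2-d+d_3+1\leq d^2/4$.
\end{proof}

From now on $\A$ is real. Until the end of the fourth section we assume that
\[
d\geq m+4 .
\]
The lines cut $\PP^2(\R)$ into convex polygons, called {\it faces}. This
decomposition has $\sum t_k$ vertices and $\sum kt_k$ edges, and hence
$1+\sum(k-1)t_k$ faces. Let $s(F)$ be the number of sides of a face $F$. We set
\begin{align*}
e&=\sum_F (s(F)-3), &
\sigma&=t_2+t_3-7-\sum_{k\geq 4}(2k-7)t_k,\\
q&=\sigma+t_4+t_5, &
h&=\sum_{k\geq 7}(k-3)(k-6)t_k .
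\end{align*}

\begin{lem}\label{identities}
The following equalities hold.
\begin{align}
t_2&=3+e+\sum_{k\geq 4}(k-3)t_k, \label{t2}\\
t_3&=4+\sigma-e+\sum_{k\geq 4}(k-4)t_k, \label{t3}\\
d(d-1)&=30+6\sigma-4e+\sum_{k\geq 4}(k-3)(k+10)t_k, \label{pairs}\\
2q&=3d-17-\Delta+h. \label{q}
\end{align}
\end{lem}

\begin{proof}
Every edge lies on two faces, so $e=2\sum kt_k-3-3\sum(k-1)t_k$. This is
\eqref{t2}, which is Melchior's identity \cite{Me}. Together with the
definition of $\sigma$ it gives \eqref{t3}. Substituting both in
$d(d-1)=\sum k(k-1)t_k$ we get \eqref{pairs}. To obtain \eqref{q}, eliminate
$t_2+t_3$ from \eqref{disc} and use the identity
\[
(k-1)(k-4)-2(2k-7)=(k-3)(k-6). \qedhere
\]
\end{proof}

\section{An inequality for double and triple points}

Let $m_p$ be the multiplicity of a vertex $p$. The numbers $m_p-1$, for $p$ on
a given line $L\in\A$, add up to $d-1$. Hence for every vertex $v\in L$ we have
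\begin{equation}\label{four}
\sum_{p\in L,\ p\neq v}(m_p-1)=d-m_v\geq 4 .
\end{equation}

\begin{definition}
An edge is {\it thin} if both its ends are double points. A {\it square} is a
face with four sides, all of them thin. A face is {\it standard} if it is a
triangle with exactly one double vertex. A {\it bad corner} is a pair $(F,v)$,
where $F$ is a face which is not standard and $v$ is a vertex of $F$ with
$m_v\geq 3$. The number of bad corners is denoted by $\beta$.
\end{definition}

\begin{lem}\label{strip}
Let $F_0$ be a triangle and $F_1$ the face across a thin edge of $F_0$.

\noindent (i) The face $F_1$ is not a triangle.

\noindent (ii) If $F_1$ is a square, then the face $F_2$ across its opposite
edge is not a triangle.

\noindent (iii) If $F_1$ and $F_2$ are squares, then the face $F_3$ across the
opposite edge of $F_2$ is not a triangle.
\end{lem}

\begin{proof}
Suppose that $F_1,\dots,F_{j-1}$ are squares and $F_j$ is a triangle, with
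$j\leq 3$. Let $L,L'$ be the lines containing the two other sides of $F_0$, and
let $v=L\cap L'$. The edges that we cross are thin. Therefore each $F_i$ has a
side on $L$ and a side on $L'$, and the sides on $L$ are consecutive edges of
$L$. In the triangle $F_j$ the two sides meet, necessarily at $v$. So these
edges cover $L$, and apart from $v$ the line $L$ carries only double points, at
most $j$ of them. This contradicts \eqref{four}.
\end{proof}

\begin{prop}\label{discharge}
One has $2e+3\beta\leq 38\,\sigma$. In particular $\sigma\geq 0$.
\end{prop}

\begin{proof}
Let $c(F)$ be the number of double vertices of $F$. Give to $F$ the charge
$5(s(F)-3)+1-c(F)$. By \eqref{t2}, the total charge is
\[
5e+1+\sum_k (k-1)t_k-4t_2=2\sigma .
\]
Whenever two faces $F$ and $G$ share a thin edge, we move charge from $F$ to
$G$ across this edge according to the following rules.

\smallskip
\noindent (a) If $G$ is a triangle, then $F$ gives $1$.

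\noindent (b) If $G$ is a square having a triangle across its opposite edge,
then $F$ gives $1/4$.
\smallskip

Let $w(F)$ be the final charge of $F$, so that $\sum_F w(F)=2\sigma$.

By Lemma \ref{strip} (i) and (ii), a triangle gives nothing. A triangle with
$c=0,1,2,3$ has respectively $0,0,1,3$ thin edges, and so ends with
$w=1,0,0,1$.

A square $F$ starts with charge $2$. Consider a pair of opposite edges of $F$.
If no triangle lies across either of them, then $F$ loses at most $1/2$ through
this pair. If a triangle lies across one of them, then $F$ gives $1$ there.
Through the other edge it receives $1/4$ by rule (b), and gives nothing by
Lemma \ref{strip} (ii) and (iii). So the net loss through each pair is at most
$3/4$, and $w(F)\geq 1/2$.

Any other quadrilateral has at most three double vertices and at most two thin
edges, so $w(F)\geq 6-3-2=1$. A face with $s\geq 5$ sides has
$w(F)\geq 5s-14-2s=3s-14$.

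Now we distribute $2e+3\beta$ among the faces. A triangle with $c=2$ has one
bad corner, which we assign to the face across its thin edge. Every other bad
corner $(F,v)$ is assigned to $F$. Let $b(F)$ be the number of bad corners
assigned to $F$, and put $r(F)=2(s(F)-3)+3b(F)$. Then $\sum_F r(F)=2e+3\beta$.
A face has at most $c(F)$ thin edges, so $b(F)\leq s(F)$. For a square
$b(F)\leq 2$, by Lemma \ref{strip} (ii). We obtain the following table.
\[
\begin{array}{l|c|c}
\text{face} & \text{upper bound for } r & \text{lower bound for } w\\ \hline
\text{triangle with } c=0 & 9 & 1\\
\text{triangle with } c>0 & 0 & 0\\
\text{square} & 8 & 1/2\\
\text{other quadrilateral} & 14 & 1\\
s\geq 5 \text{ sides} & 5s-6 & 3s-14
\end{array}
\]
In each row $r\leq 19w$, and the claim follows by summation.
\end{proof}

\begin{rk}
This proof works for pseudolines as well. The inequality $\sigma\geq 0$ should
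be compared with Shnurnikov's inequality \cite{Sh}
\[
t_2+\tfrac32 t_3\geq 8+\sum_{k\geq 4}\left(2k-\tfrac{15}{2}\right)t_k .
\]
For simplicial arrangements, $\sigma\geq 0$ reduces to the known fact that
there are at least $4t_2$ faces.
\end{rk}

\section{Tiles and rigidity of hexagons}

Two vertices are {\it neighbours} if they are joined by an edge. We call a
triple point {\it regular} if its six faces are standard. The six neighbours
of such a point are alternately double and not double.

\begin{definition}
A {\it tile} is the union of the six faces around a regular triple point, the
{\it centre} of the tile, whose three non-double neighbours all have
multiplicity six. The number of tiles is denoted by $N$.
\end{definition}

A tile is a face of the arrangement obtained by deleting the three lines
through its centre. This arrangement is not a pencil, as $d-3>m$, so the tile
is a convex polygon. Its boundary is straight at the three double points. Thus
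a tile is a triangle whose vertices are sextuple points. Each side contains one
double point, and the second line through that point passes through the centre
and through the opposite vertex. Distinct tiles have disjoint interiors.

\begin{lem}\label{tiles}
One has $\displaystyle t_3-N\leq \tfrac32\beta+\sum_{k\geq 4,\ k\neq 6}kt_k$.
\end{lem}

\begin{proof}
If $x$ is a regular triple point and $y$ is a non-double neighbour of $x$, then
the two faces along the edge $xy$ are standard. For fixed $y$, different points
$x$ use different faces. Hence a point of multiplicity $k\geq 4$ has at most
$k$ regular triple neighbours. It remains to show that at most $3\beta/2$
triple points are either not regular, or regular with a triple neighbour.

Let $x$ be regular with a triple neighbour $y$. The faces along $xy$ are
triangles $xyp$ and $xyp'$, with $p,p'$ double. Let $xp'z$ be the next face
around $x$. Then $z$ lies on the line $L=xp$, on the other side of $x$. The
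side $p'z$ lies on the second line through $p'$, which is $L'=yp'$. Hence
$z=L\cap L'$.

Consider the face $G$ across the edge $yp$ from $xyp$. Since $p$ is double and
$y$ is triple, the two sides of $G$ adjacent to $yp$ lie on $L$ and on $L'$. If
$G$ were a triangle, its third vertex would be $z$, and the only vertices on
$L$ would be $z,x,p$. This contradicts \eqref{four}. So $(G,y)$ is a bad
corner, and exchanging $p$ and $p'$ gives a second bad corner at $y$. It
follows that $y$ lies on at most four standard faces, and has at most two
regular triple neighbours.

Consequently, a triple point with $j\geq 1$ bad corners and its regular triple
neighbours are together at most $3j/2$ points. This proves the claim.
\end{proof}

A sextuple point lies on twelve faces, and hence on at most six tiles. We call
it {\it full} if it lies on six tiles. To describe the picture around a full
point we lift it to the sphere, and represent each point of the sphere by a
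vector of $\R^3$, up to a positive factor.

The vertices of a tile can be represented by vectors $u,u',u''$ such that the
centre is $u+u'+u''$. The double points on the sides are then $u+u'$, $u'+u''$
and $u''+u$. This normalization is unique up to a common positive factor, and
it extends to a second tile sharing a side with the first.

Let $v$ be full, and let $vu_iu_{i+1}$, with $i$ taken modulo $6$, be its
tiles, normalized in this way. The second line through the double point
$v+u_i$ contains both $u_{i-1}$ and $u_{i+1}$. Hence
\begin{equation}\label{relation}
v+u_i=a_iu_{i-1}+b_iu_{i+1}
\end{equation}
for some real numbers $a_i,b_i$. Reducing modulo $v$, we see that they are
positive. Note that the relation \eqref{relation} depends only on the two
tiles along the side $vu_i$.

Denote by $\bar u_i$ the class of $u_i$ in $\R^3/\R v$. The twelve edges at $v$
have the directions $\bar u_i$ and $\bar u_i+\bar u_{i+1}$, and opposite edges
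lie on the same line. The edges of the first kind give
$\bar u_{i+3}=-\lambda_i\bar u_i$, with $\lambda_i>0$ and
$\lambda_i\lambda_{i+3}=1$. Those of the second kind give
$\lambda_i=\lambda_{i+1}$. Hence $\bar u_{i+3}=-\bar u_i$. Now
\eqref{relation} implies $b_i\bar u_{i+1}=\bar u_i+a_i\bar u_{i+2}$, that is
\begin{equation}\label{recursion}
a_{i+1}=1/b_i,\qquad b_{i+1}=a_i/b_i .
\end{equation}

We say that a full point is {\it flat} if $a_i=b_i=1$ for one value of $i$, and
hence for all. A {\it row} is a sequence of flat points following each other
along a line of $\A$, consecutive ones being joined by a side of a tile.

\begin{lem}\label{rigid}
Let $v$ be a full point, with the above notation.

\noindent (i) If $v$ is flat and $u_i$ is full, then $u_i$ is flat.

\noindent (ii) If $u_{i-1}$, $u_i$ and $u_{i+1}$ are full, then $v$ is flat.

\noindent (iii) If there is a row of $n$ points, then $m\geq 2n+1$.
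\end{lem}

\begin{proof}
(i) The relation \eqref{relation} is common to $v$ and $u_i$.

(ii) Let $T$ be a tile with three full vertices. In the relation attached to a
side of $T$, consider the coefficient of the vertex of $T$ opposite to this
side. We get three positive numbers. By the first equality in
\eqref{recursion}, applied at each vertex of $T$, the product of any two of
them is $1$. So all three are equal to $1$. Applying this to the tiles
$vu_{i-1}u_i$ and $vu_iu_{i+1}$, we get $a_i=b_i=1$.

(iii) Let $v$ be the first point of the row, and assume that the row goes in
the direction of $u_0$. Put $\epsilon_i=u_i-v$. Then \eqref{relation} becomes
$\epsilon_i=\epsilon_{i-1}+\epsilon_{i+1}$, and in particular
$\epsilon_{i+3}=-\epsilon_i$. Set $\nu=\epsilon_1+\epsilon_2$, so that
$v,\epsilon_0,\nu$ is a basis of $\R^3$.

The arrangement contains the line $u_2u_4$, the line joining $v$ to the centre
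$3v+\nu$ of the tile $vu_1u_2$, and the line $u_1u_5$. These are the lines
spanned by $\nu$ and $2v+j\epsilon_0$, for $j=-1,0,1$.

If $u_0=v+\epsilon_0$ is flat, its six difference vectors satisfy the same
recursion as the $\epsilon_i$. Two consecutive ones are $u_1-u_0=\epsilon_2$
and $v-u_0=\epsilon_3$, so they coincide with the $\epsilon_i$. By induction,
$\A$ contains the lines spanned by $\nu$ and $2v+j\epsilon_0$ for
$-1\leq j\leq 2n-1$. These are $2n+1$ distinct lines through the point $\nu$.
\end{proof}

\begin{prop}\label{t6}
If $m\geq 6$, then
\[
t_6\leq m\left(27\sigma+6t_4+6t_5+\tfrac32 h-6\right).
\]
\end{prop}

\begin{proof}
Let $I$ be the number of sextuple points which are not full. Every tile has
three vertices, so $I\leq 6t_6-3N$. By \eqref{t3} and Lemma \ref{tiles},
\[
I\leq 3(2t_6-t_3)+3(t_3-N)
\leq \tfrac32(2e+3\beta)-3\sigma-12+12\sum_{k\geq 4,\ k\neq 6}t_k .
\]
Using Proposition \ref{discharge} and $4\sum_{k\geq 7}t_k\leq h$, we get
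\begin{equation}\label{I}
I\leq 54\sigma+12t_4+12t_5+3h-12 .
\end{equation}

Let $B$ be the number of sides of tiles which join a full point to a point
which is not full. Such a side belongs to two tiles. A point which is not full
lies on at most five tiles, hence on at most four sides belonging to two tiles.
Therefore $B\leq 4I$.

Let $P_0$ be the number of flat points, and $P_1$ the number of the other full
points. By Lemma \ref{rigid} (ii), a point of the second kind is an end of at
least two of the sides counted by $B$. A flat point lies in three maximal rows.
By Lemma \ref{rigid} (iii), a row has at most $(m-1)/2$ points. It cannot close
up, since the induction in that proof would then produce infinitely many lines.
By Lemma \ref{rigid} (i), a maximal row is continued at each of its two ends by
a side counted by $B$. Hence
\[
4I\geq B\geq 2P_1+\frac{12}{m-1}P_0 .
\]
It follows that
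\[
t_6=I+P_0+P_1\leq \max\left(3,\frac{m+2}{3}\right)I\leq \frac m2\, I,
\]
and we conclude by \eqref{I}.
\end{proof}

\section{Bounds for free arrangements}

\begin{thm}\label{main}
Let $\A$ be an arrangement of $d$ real lines with maximal multiplicity
$m\leq d-4$.

\noindent (i) If $m\leq 5$, then $d(d-1)\leq 15\,(3d-15-\Delta)$.

\noindent (ii) If $m\geq 6$, then
\[
d(d-1)<(648m+3)(3d-17-\Delta)+(720m+20)\sum_{k\geq 7}(k-3)(k-6)t_k .
\]
In particular, $d(d-1)<3891\,(3d-17-\Delta)$ for $m=6$.
\end{thm}

\begin{proof}
Recall that $e\geq 0$ and $\sigma\geq 0$. For $k\geq 7$ we have
$k+10\leq 17(k-6)$, so \eqref{pairs} gives
\[
d(d-1)\leq 30+6\sigma+14t_4+30t_5+48t_6+17h .
\]
If $m\leq 5$, the right hand side is at most $30+30q$, and (i) follows from
\eqref{q}. If $m\geq 6$, Proposition \ref{t6} yields
\begin{align*}
d(d-1)&<(1296m+6)\sigma+(288m+30)(t_4+t_5)+(72m+17)h\\
&\leq (648m+3)\cdot 2q+(72m+17)h,
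\end{align*}
and (ii) follows from \eqref{q} as well.
\end{proof}

\begin{cor}\label{freecor}
Let $\A$ be an arrangement of $d$ real lines with $m\leq 6$.

\noindent (i) If $\A$ is free, then $d\leq 40$ for $m\leq 5$, and
$d\leq 11668$ for $m=6$.

\noindent (ii) If $\A$ is plus-one generated, then $d\leq 72$ for $m\leq 5$,
and $d\leq 19452$ for $m=6$.

\noindent In particular, these arrangements have only finitely many
intersection lattices.
\end{cor}

\begin{proof}
We may assume $d\geq 10$, so that Theorem \ref{main} applies. We combine it
with Lemma \ref{lower}. In the free case we get
\[
d^2-46d+225\leq 0,\quad\text{respectively}\quad d^2-11674d+66147<0 .
\]
In the plus-one generated case we get
\[
d^2-76d+240\leq 0,\quad\text{respectively}\quad d^2-19456d+70038<0 .
\]
These inequalities give the stated bounds.
\end{proof}

\begin{cor}\label{seven}
For every $M\geq 7$ there are constants $c_M>0$ and $d_M$ such that any free or
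plus-one generated arrangement of $d\geq d_M$ real lines with $m\leq M$ has at
least $c_Md^2$ points of multiplicity at least seven.
\end{cor}

\begin{proof}
For large $d$ we have $m\geq 7$, by Corollary \ref{freecor}. Theorem
\ref{main} (ii) and Lemma \ref{lower} then give
\[
d(d-1)<5(648M+3)d+(720M+20)(M-3)(M-6)\sum_{k\geq 7}t_k . \qedhere
\]
\end{proof}

\begin{ex}\label{examples}
(i) The reflection arrangement of type $H_3$ has $d=15$ and $m=5$. It is free
with $(d_1,d_2)=(5,9)$, see \cite{OT}. Hence $\Delta=16$, and equality holds in
Theorem \ref{main} (i).

(ii) The restriction of the reflection arrangement of type $H_4$ to one of its
mirrors has $d=31$ and $m=6$. It is free with $(d_1,d_2)=(11,19)$, see
\cite{OT}. So the optimal bound for $m=6$ is at least $31$. We have not tried
to optimize the constant $11668$.

(iii) Take the affine lines $\alpha(x)=j$, where $\alpha$ is a positive root of
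type $G_2$ and $j$ is an integer with $|j|\leq n$, and add the line at
infinity. This arrangement of $12n+7$ lines is free for every $n$, by a theorem
of Yoshinaga \cite{Yo}. All its points have multiplicity at most six, except
for six points at infinity of multiplicity $2n+2$. Thus Corollary
\ref{freecor} becomes false if six exceptional points are allowed. These
points are the ones detected by Lemma \ref{rigid} (iii).
\end{ex}

\begin{rk}
By \eqref{disc}, the discriminant depends only on the intersection lattice.
Hence Corollaries \ref{freecor} and \ref{seven} hold for every complex
arrangement whose lattice has a real realization. The number of faces of a real
arrangement is $((d+1)^2-\Delta)/4$. So Theorem \ref{main} also shows that $d$
real lines, no seven of them concurrent, cut the projective plane into at least
$\left(\frac14+\frac1{15564}\right)d^2-O(d)$ regions.
\end{rk}

\end{document}
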